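\documentclass[nofootinbib,reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-1}
\usepackage{braket}

\begin{document}

\title{Limits of weak value amplification for the lifetime of a multilevel decaying system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far postselection can change the mean lifetime of an unstable system with $N$ levels. For arbitrary masses, widths $\Gamma_j$, and pre- and postselected states, the conditional lifetime lies between $x_N^-/\max_j\Gamma_j$ and $(x_N^+/N)\sum_j\Gamma_j^{-1}$, where $x_N^-$ and $x_N^+$ are the smallest and largest zeros of the Laguerre polynomial $L_N$. Both limits are attained. When the eigenstates are orthogonal and equally populated, the optimal prolongation factor is $x_N^+\simeq4N$, which reduces at $N=2$ to the value $2+\sqrt2$ found by Mori and Tsutsui. When the eigenstates share a common width but need not be orthogonal, the optimal factor is $x_N^+/x_N^-$. This equals $3+2\sqrt2\simeq5.83$ already for two levels and grows as $2.77N^2$.
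\end{abstract}

\maketitle

\section{Introduction}

Since the early theory of radioactivity, the lifetime of an unstable state has been identified with the inverse of its width. This identification can fail when several levels interfere, and it can fail more strongly when only some of the decay events are kept. Selecting events by their final state is the basis of the weak value of Aharonov, Albert and Vaidman \cite{AAV}, which may lie far outside the spectrum of the measured observable.

Shomroni \textit{et al}.\ \cite{Shomroni} used such a postselection to delay spontaneous emission, and Higashino \textit{et al}.\ \cite{Higashino} showed that it would lengthen the measured lifetime of the $B$ meson by a factor 2.64. Mori and Tsutsui \cite{MT} then asked how large this factor can be. They treated two orthogonal, equally populated eigenstates in three regimes of the mass difference and found factors up to $2+\sqrt2\simeq3.414$. Their analysis left open whether this value is a true limit, and what replaces it for more levels or for non-orthogonal eigenstates.

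Some general facts are known from measurements with a probe. Lee and Tsutsui \cite{LT} observed that the shift of a probe is bounded because its postselected state lies in a finite-dimensional space. Pang \textit{et al}.\ \cite{Pang} reduced the extremal shift at weak coupling to an eigenvalue problem. We use both ideas. For a decaying system, however, the mass differences need not be small and the widths need not be equal, and the difficulty is to find limits that hold for every complex spectrum.

In this paper we find these limits for any number $N$ of levels. They are given by the extreme zeros of the Laguerre polynomial $L_N$, of which $2\pm\sqrt2$ is the first nontrivial instance. It follows that $2+\sqrt2$ is indeed optimal in the setting of Ref.~\cite{MT}, and that three orthogonal levels give $6.29$. With non-orthogonal eigenstates of equal width, the optimal factors become $5.83$ for two levels and $15.1$ for three.

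Section~\ref{sec:evol} fixes the description of the decay, and Sec.~\ref{sec:post} gives the exact range of the conditional lifetime for a given spectrum. In Sec.~\ref{sec:range} we prove the universal limits and obtain the optimal amplification factors. Section~\ref{sec:concl} discusses the results, and two appendices supply the algebraic parts of the proof.

\section{Time evolution of unstable multilevel systems}\label{sec:evol}

We describe the system by a non-Hermitian Hamiltonian $\hat H$ on $\mathbb C^N$, $N\ge2$, which need not be diagonalizable. Its eigenvalues, listed with algebraic multiplicity, are
\begin{align}
\lambda_j=M_j-\tfrac i2\Gamma_j,\qquad \Gamma_j>0 .
\end{align}
We write $a_j=i\lambda_j=\Gamma_j/2+iM_j$ and
\begin{align}
\Gamma_{\max}=\max_j\Gamma_j,\qquad
\bar\tau=\frac1N\sum_{j=1}^N\frac1{\Gamma_j}.
\end{align}
A normalized preselected state evolves as $\ket{\Psi(t)}=e^{-it\hat H}\ket\Psi$, and its decay time distribution is
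\begin{align}
-\frac d{dt}\Vert\Psi(t)\Vert^2=\braket{\Psi(t)|\hat\Gamma|\Psi(t)},\quad
\hat\Gamma=i(\hat H-\hat H^\dagger).
\label{dist}
\end{align}
We call the system passive if $\hat\Gamma\ge0$, so that \eqref{dist} is never negative. The lifetime without postselection is the mean of this distribution,
\begin{align}
\tau(\Psi)=\int_0^\infty dt\,\Vert\Psi(t)\Vert^2 .
\end{align}

\section{Conditional lifetime under postselection}\label{sec:post}

For a function $f\not\equiv0$ on $t\ge0$, put
\begin{align}
\langle t\rangle_f=\frac{\int_0^\infty dt\,t|f(t)|^2}{\int_0^\infty dt\,|f(t)|^2}.
\end{align}
As in Ref.~\cite{MT}, the postselected state $\ket\Phi$ may be chosen freely. The conditional lifetime and the amplification factor are
\begin{align}
\tau(\Psi\to\Phi)=\langle t\rangle_f,\qquad
R=\frac{\tau(\Psi\to\Phi)}{\tau(\Psi)},
\end{align}
where $f(t)=\braket{\Phi|\Psi(t)}$.

By the Cayley--Hamilton theorem, $f$ belongs to the $N$-dimensional space $\mathcal K$ of solutions of
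\begin{align}
\prod_{j=1}^N\Big(\frac d{dt}+a_j\Big)f=0 .
\label{ode}
\end{align}
Let $\hat T$ be the operator on $\mathcal K\subset L^2(0,\infty)$ that multiplies by $t$ and then projects orthogonally onto $\mathcal K$. It is Hermitian and positive. If $\tau_-$ and $\tau_+$ are its smallest and largest eigenvalues, then
\begin{align}
\tau_-\le\tau(\Psi\to\Phi)\le\tau_+ .
\label{interval}
\end{align}
Suppose that $\ket\Psi$ is cyclic, \textit{i.e.}, that the vectors $\hat H^n\ket\Psi$ span $\mathbb C^N$. Then the map $\Phi\mapsto f$ is injective, hence onto $\mathcal K$, and every value in \eqref{interval} is realized by some postselection. For distinct eigenvalues, cyclicity means that $\ket\Psi$ has a component along every eigenstate.

The bounds \eqref{interval} persist for a mixed initial state $\hat\rho$ and a postselection described by a positive operator $\hat E$. Indeed, $\mathrm{Tr}[\hat E\hat\rho(t)]$ is a sum of terms $|f_\alpha(t)|^2$ with $f_\alpha\in\mathcal K$, so the mean time is a convex combination of the $\langle t\rangle_{f_\alpha}$. The choice $\hat E=\hat\Gamma$ shows that a passive system also obeys
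\begin{align}
\tau_-\le\tau(\Psi)\le\tau_+ .
\label{interval2}
\end{align}

The numbers $\tau_\pm$ depend on the spectrum of $\hat H$ only. With $G_{jk}=1/(a_j+a_k^*)$, they are the extreme zeros of the polynomial (see Appendix~\ref{app:char})
\begin{align}
\det(\hat T-x)=\sum_{\sigma\in S_N}\prod_{c}(1-x\Gamma_c)\prod_{j=1}^NG_{j\sigma(j)} .
\label{char}
\end{align}
Here $c$ runs over the cycles of the permutation $\sigma$, and $\Gamma_c=\sum_{j\in c}\Gamma_j$.

One spectrum can be solved at once. If all $a_j$ equal $a=\Gamma/2+iM$, then $\mathcal K$ consists of $e^{-at}$ times the polynomials of degree less than $N$. The Laguerre polynomial
\begin{align}
L_N(x)=\sum_{m=0}^N\binom Nm\frac{(-x)^m}{m!}
\end{align}
has $N$ simple positive zeros, and $L_N(\Gamma t)e^{-at}$ is orthogonal to $\mathcal K$ \cite{Szego}. Hence, for each zero $x$,
\begin{align}
f_x(t)=\frac{L_N(\Gamma t)}{\Gamma t-x}\,e^{-at}
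\label{fx}
\end{align}
is an eigenfunction of $\hat T$ with eigenvalue $x/\Gamma$. Writing $x_N^-$ and $x_N^+$ for the smallest and largest zeros, we have
\begin{align}
\tau_\pm=x_N^\pm/\Gamma\qquad(\text{coincident eigenvalues}).
\label{coinc}
\end{align}

\section{Range of the lifetime and of its amplification}\label{sec:range}

Our main result is that \eqref{coinc} is extremal at both ends. For every spectrum,
\begin{align}
\frac{x_N^-}{\Gamma_{\max}}\le\tau_-\le\tau_+\le x_N^+\,\bar\tau ,
\label{main}
\end{align}
and each outer inequality is an equality if and only if all the eigenvalues of $\hat H$ coincide. The two limits require different arguments, which we give in turn before applying them to $R$.

\subsection{Upper limit}

The idea is to express $\tau_+$ as a maximum over a set of functions that does not depend on the spectrum. We extend functions on $t\ge0$ by zero and use the Fourier transform $\tilde g(\omega)=\int dt\,g(t)e^{i\omega t}$, under which multiplication by $t$ becomes $-i\,d/d\omega$. Put $Q(\omega)=\prod_j(\omega-\lambda_j)$. The transforms of the elements of $\mathcal K$ are the functions $p/Q$ with $p$ a polynomial of degree less than $N$. Let $p^*$ denote the polynomial with conjugated coefficients.

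The function $B=Q^*/Q$ has unit modulus for real $\omega$, and
\begin{align}
-i\frac{B'}{B}=\sum_{j=1}^NW_j,\quad
W_j(\omega)=\frac{\Gamma_j}{(\omega-M_j)^2+\Gamma_j^2/4}.
\label{wigner}
\end{align}
This is the Wigner time delay \cite{Wigner} of $N$ resonances. For normalized $g\in L^2(0,\infty)$ with $tg\in L^2$, define
\begin{align}
\mathcal D[g]=\int\frac{d\omega}{2\pi}\sum_jW_j|\tilde g|^2-\int_0^\infty dt\,t|g|^2 .
\end{align}
We claim that
\begin{align}
\tau_+=\max_g\mathcal D[g],
\label{var}
\end{align}
and that every maximizer lies in $\mathcal K$. In other variables, $-\mathcal D$ is the quadratic form of the Lax operator of a Benjamin--Ono $N$-soliton, and \eqref{var} is a form of its known spectral decomposition \cite{Sun}. The following proof is direct.

Define a normalized function $h$ on the whole time axis by $\tilde g=B\tilde h$. By \eqref{wigner},
\begin{align}
\mathcal D[g]=-\int_{-\infty}^\infty dt\,t|h(t)|^2 .
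\label{Dh}
\end{align}
Since $B^{-1}-1$ has the form $p^*/Q^*$ with $\deg p<N$, it is the transform of $f_0(-t)^*$ for some $f_0\in\mathcal K$. As $g$ vanishes at negative times, we obtain for $t>0$
\begin{align}
h(-t)^*=\int_0^\infty ds\,f_0(t+s)\,g(s)^* .
\end{align}
The right-hand side is a function of $t$ that solves \eqref{ode}, so it belongs to $\mathcal K$. Therefore
\begin{align}
\mathcal D[g]\le\int_{-\infty}^0dt\,|t||h|^2\le\tau_+\int_{-\infty}^0dt\,|h|^2\le\tau_+ .
\end{align}
Equality holds exactly when $h$ vanishes for $t>0$ and $h(t)=f(-t)^*$ with $f$ an eigenfunction of $\hat T$ for $\tau_+$. If $\tilde f=p/Q$, this means $\tilde h=p^*/Q^*$, or $\tilde g=p^*/Q$. Such a $g$ is admissible and lies in $\mathcal K$, which proves the claim.

Now let $\mathcal D_j$ be the functional $\mathcal D$ for the spectrum that consists of $N$ copies of $\lambda_j$. Its delay is $NW_j$, and so
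\begin{align}
\mathcal D=\frac1N\sum_{j=1}^N\mathcal D_j .
\end{align}
By \eqref{coinc} and \eqref{var}, $\max_g\mathcal D_j[g]=x_N^+/\Gamma_j$. It follows that
\begin{align}
\tau_+\le\frac1N\sum_{j=1}^N\frac{x_N^+}{\Gamma_j}=x_N^+\bar\tau .
\end{align}
Equality requires one function $g$ to maximize every $\mathcal D_j$. This $g$ is then a polynomial times $e^{-a_jt}$ for every $j$, which forces all $a_j$ to coincide.

We note a further consequence of \eqref{var}. In the time domain $W_j$ is the convolution with $e^{-\Gamma_j|t|/2-iM_jt}$. Replacing $g$ by $|g|$ and all $M_j$ by zero thus cannot decrease $\mathcal D$. For any given widths, $\tau_+$ is therefore largest when the masses are equal.

\subsection{Lower limit}

Here we show that the polynomial \eqref{char} is positive below $x_N^-/\Gamma_{\max}$. Its terms are complex, and the first step is to rewrite it as a sum with positive weights. Introduce
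\begin{align}
u_{jk}=\frac{\Gamma_j\Gamma_k}{(M_j-M_k)^2+(\Gamma_j+\Gamma_k)^2/4}.
\label{ujk}
\end{align}
We have $0<u_{jk}\le1$, with $u_{jk}=1$ only if $\lambda_j=\lambda_k$. Consider the random graph on the $N$ levels in which each pair $\{j,k\}$ is joined independently with probability $u_{jk}$.

An acyclic orientation $O$ of a graph defines a partial order, in which $j\prec k$ if a directed path leads from $j$ to $k$. For a set $S$ of levels, let $v_O(S)$ be the fraction of the $|S|!$ orderings of $S$ that respect this partial order, and put
\begin{align}
Z_O(x)=\sum_{S}v_O(S)\prod_{j\in S}(-x\Gamma_j).
\label{ZO}
\end{align}
In Appendix~\ref{app:graph} we prove
\begin{align}
\Big(\prod_j\Gamma_j\Big)\det(\hat T-x)=\mathbb E\sum_OZ_O(x),
\label{graph}
\end{align}
where the sum runs over the acyclic orientations of the random graph and $\mathbb E$ is the average over graphs.

To bound $Z_O$ we use a theorem of Cartier and Foata \cite{CF}. Take a finite graph with vertex weights $y_v\ge0$, and let $I(x)$ be the sum of $\prod_{v\in A}(-xy_v)$ over all sets $A$ of mutually non-adjacent vertices. Call two words in the vertices equivalent if they differ by exchanges of consecutive letters that are non-adjacent in the graph. The theorem states that the power series $1/I(x)$ is the sum, over equivalence classes of words, of the product of $xy_v$ over the letters. Its Taylor coefficients are thus nonnegative. They cannot decrease when a weight is raised, or when an edge is added, since an added edge only splits classes. This is the monotonicity familiar from Shearer's form of the Lov\'asz local lemma \cite{Shearer,SS}.

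Given a partial order $O$ and an integer $n$, take vertices $(j,r)$ with $1\le j\le N$ and $1\le r\le n$, of weight $\Gamma_j/n$. Join two distinct vertices $(j,r)$ and $(k,s)$ if $j=k$, or if $j\prec k$ and $r\ge s$. A set of mutually non-adjacent vertices is then a set $S$ of levels with labels that increase strictly along $\prec$. There are $n^{|S|}v_O(S)+\mathcal O(n^{|S|-1})$ such labelings. Hence $I(x)$ tends to $Z_O(x)$ coefficient by coefficient as $n\to\infty$, and $1/Z_O$ inherits the monotonicity.

Let $Z_O^{\max}$ denote \eqref{ZO} with all widths raised to $\Gamma_{\max}$. Extending $O$ to a total order adds edges and gives $v_O(S)=1/|S|!$, which turns $Z_O^{\max}(x)$ into $L_N(\Gamma_{\max}x)$. Thus, for every Taylor coefficient,
\begin{align}
0\le[x^m]\frac1{Z_O}\le[x^m]\frac1{Z_O^{\max}}\le[x^m]\frac1{L_N(\Gamma_{\max}x)} .
\end{align}
The last series converges for $|x|<x_N^-/\Gamma_{\max}$, and so the other two converge there as well. For $0\le x<x_N^-/\Gamma_{\max}$ we conclude that
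\begin{align}
Z_O(x)\ge Z_O^{\max}(x)\ge L_N(\Gamma_{\max}x)>0 .
\label{Zpos}
\end{align}
By \eqref{graph}, $\hat T$ has no eigenvalue in this interval, which proves the lower limit in \eqref{main}.

It remains to see that the limit is strict when $\lambda_j\ne\lambda_k$ for some pair. In that case the complete graph with the edge $\{j,k\}$ removed has positive probability. Orient it along a total order in which $j$ and $k$ are consecutive. Then $j$ and $k$ form the only incomparable pair, and $v_O(S)$ is doubled when $S$ contains both. With $y=\Gamma_{\max}x$ this gives
\begin{align}
Z_O^{\max}(x)=L_N(y)+\frac{y^2L_N''(y)}{N(N-1)} .
\end{align}
By Rolle's theorem $L_N''$ has no zero in $[0,x_N^-]$, so $L_N''(x_N^-)>0$. Letting $y\to x_N^-$ in \eqref{Zpos}, we see that this term of \eqref{graph} stays positive while no term becomes negative. Hence $\tau_->x_N^-/\Gamma_{\max}$, and the proof of \eqref{main} is complete.

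\subsection{Orthogonal eigenstates case}

Suppose that $\hat H$ has orthonormal eigenstates $\ket{P_j}$. Then $\tau(\Psi)=\sum_j|\!\braket{P_j|\Psi}\!|^2/\Gamma_j$. For the equally populated preselection used in Ref.~\cite{MT} this equals $\bar\tau$, and \eqref{main} gives
\begin{align}
R\le x_N^+\qquad\text{for all masses and widths}.
\label{Rorth}
\end{align}
If the widths are equal, we have $x_N^-\le R\le x_N^+$ for every preselection. Neither constant can be improved. To see this, take equal widths and distinct masses, so that the equally populated state is cyclic, and let the masses merge. Since \eqref{char} is continuous in the spectrum, $\Gamma\tau_\pm$ tend to $x_N^\pm$.

For two equally populated levels, \eqref{char} gives the whole range in closed form. Put $\Gamma=(\Gamma_1+\Gamma_2)/2$, $\Delta M=M_2-M_1$ and
\begin{align}
u_0=\frac{\Gamma_1\Gamma_2}{\Gamma^2},\qquad u=u_{12}=\frac{u_0}{1+\Delta M^2/\Gamma^2}.
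\end{align}
The equation for $\tau_\pm$ is $\Gamma_1\Gamma_2x^2+(1+u)(1-2\Gamma x)=0$. For $\lambda_1\ne\lambda_2$, the factor $R$ therefore fills the interval with endpoints
\begin{align}
R_\pm=1+u\pm\sqrt{(1+u)(1+u-u_0)} .
\end{align}
For equal widths this gives $2\pm\sqrt2$ as $\Delta M\to0$ and $(3\pm\sqrt3)/2$ at $\Delta M=\Gamma$. For $\Delta M\gg\Gamma$ it gives $\Gamma_1/\Gamma$ and $\Gamma_2/\Gamma$. These are the extremal values in the three regimes of Ref.~\cite{MT}. Equal widths and $\Delta M/\Gamma=0.77$ give $R_+=2.64$, in agreement with the $B$ meson result \cite{Higashino}.

\subsection{Non-orthogonal eigenstates case}

Without orthogonality, $\tau(\Psi)$ can itself be shorter than every $1/\Gamma_j$, which leaves more room for amplification. For any passive system, \eqref{interval}, \eqref{interval2} and \eqref{main} imply $R\le(x_N^+/x_N^-)\Gamma_{\max}\bar\tau$. When the levels have a common width and arbitrary masses, they imply
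\begin{align}
\frac{x_N^-}{x_N^+}\le R\le\frac{x_N^+}{x_N^-}.
\label{Rgen}
\end{align}

Both ends are attained. In an orthonormal basis $\ket1,\dots,\ket N$, take
\begin{align}
\hat H=\Big(M-\frac i2\Gamma\Big)\hat1-i\Gamma\sum_{j<k}\ket j\!\bra k ,
\label{HEP}
\end{align}
which describes a cascade of identical emitters coupled in one direction \cite{Carmichael} and lies at an exceptional point of order $N$. It is passive, because $\hat\Gamma=\Gamma\ket w\!\bra w$ with $\ket w=\sum_j\ket j$. By \eqref{dist}, the map
\begin{align}
\Psi\mapsto f_\Psi(t)=\sqrt\Gamma\braket{w|\Psi(t)}
\end{align}
is an isometry from $\mathbb C^N$ into $\mathcal K$, hence onto it, and $\tau(\Psi)=\langle t\rangle_{f_\Psi}$.

Choose $\ket\Psi$ so that $f_\Psi$ is proportional to \eqref{fx} with $x=x_N^-$. Then $\tau(\Psi)=x_N^-/\Gamma$. The polynomial factor of $f_\Psi$ has degree exactly $N-1$, so the derivatives of $f_\Psi$ span $\mathcal K$ and $\ket\Psi$ is cyclic. Some postselection therefore gives $\tau(\Psi\to\Phi)=x_N^+/\Gamma$. Interchanging the two zeros gives the other end of \eqref{Rgen}.

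For two levels the construction is elementary. Set $\Gamma=1$ and $M=0$, and take
\begin{align}
\ket\Psi&=\cos\tfrac\pi8\ket1+\sin\tfrac\pi8\ket2,\\
\ket\Phi&\propto\ket1+(1-2\sqrt2)\ket2 .
\end{align}
The state evolves as
\begin{align}
\ket{\Psi(t)}=e^{-t/2}\big(\ket\Psi-t\sin\tfrac\pi8\ket1\big),
\end{align}
which gives $\tau(\Psi)=2-\sqrt2$. The amplitude is proportional to $(2-\sqrt2-t)e^{-t/2}$, which gives $\tau(\Psi\to\Phi)=2+\sqrt2$. Hence
\begin{align}
R=3+2\sqrt2\simeq5.828 .
\end{align}
Since $\braket{\Phi|\Psi}\ne0$, this value is reached with a finite weak value of the Hamiltonian.

\subsection{Overall picture of the optimal factors}

Table~\ref{tab} lists the optimal factors for small $N$. For large $N$ one has $x_N^+\simeq4N$ and $x_N^-\simeq j_0^2/4N$, where $j_0\simeq2.405$ is the first positive zero of the Bessel function $J_0$ \cite{Szego}. The optimal prolongation thus grows as $4N$ in \eqref{Rorth} and as $16N^2/j_0^2\simeq2.77N^2$ in \eqref{Rgen}.

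\begin{table}[h]
\caption{Optimal factors, from the tabulated zeros of $L_N$ \cite{SZ}. The last two rows are the upper limits in \eqref{Rorth} and \eqref{Rgen}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N$&2&3&4&5&10\\ \hline
$x_N^-$&0.586&0.416&0.323&0.264&0.138\\
$x_N^+$&3.414&6.290&9.395&12.64&29.92\\
$x_N^+/x_N^-$&5.828&15.13&29.13&47.96&217.1
\end{tabular}
\end{ruledtabular}
\end{table}

Some assumption on the populations or the widths is needed for a limit on $R$ that depends on $N$ alone. If one prepares the shortest-lived of several orthogonal eigenstates with a small admixture of the longest-lived one, and postselects the latter, $R$ approaches the ratio of their widths. The limits \eqref{main} on the lifetime itself need no such assumption.

\section{Conclusion and Discussion}\label{sec:concl}

We have shown that the postselected lifetime of any $N$-level decaying system lies between $x_N^-/\Gamma_{\max}$ and $x_N^+\bar\tau$, and that these limits are reached only when all the complex energies coincide. The same limits hold for the ordinary lifetime of every state of a passive system. For a prescribed spectrum and a cyclic preselection, the exact range is given by the extreme zeros of \eqref{char}.

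Large factors are paid for in statistics. For orthogonal eigenstates of common width, the fraction of events that pass the postselection is $p=\Gamma\int_0^\infty dt\,|f|^2$, and $|f|^2\le e^{-\Gamma t}$. The conditional probability of decaying after time $t$ is then at most $\min(1,e^{-\Gamma t}/p)$, and integration gives $R\le1+\ln(1/p)$. A factor near $4N$ thus requires $p$ to be exponentially small in $N$.

A similar remark applies to \eqref{HEP}, which has only one decay channel. If the postselection is to be made by choosing a decay mode, one can multiply the sum in \eqref{HEP} by $1-\epsilon$. The eigenvalues are unchanged and $\hat\Gamma\ge\epsilon\Gamma$, so any $\ket\Phi$ can serve as a weak decay channel. The ends of \eqref{Rgen} are then approached as $\epsilon\to0$.

Finally, we mention two related subjects. Thiel, Kessler and Barkai \cite{TKB} found that the mean decay time of a single-channel system is quantized when the system starts in the decaying state itself, whereas \eqref{main} constrains all initial states and any number of channels. In soliton theory, the eigenvalues of $\hat T$ are, up to sign, the discrete Lax eigenvalues of the Benjamin--Ono $N$-soliton $\sum_jW_j$ \cite{Sun}. That they are Laguerre zeros when the poles coincide has long been known \cite{KAS,MW}. Equation~\eqref{main} shows that this configuration is extremal among all $N$-solitons. One question that we have not settled is whether, for given unequal widths and $N>2$, equal masses also minimize $\tau_-$.

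\appendix

\section{Characteristic polynomial}\label{app:char}

Here we prove \eqref{char}. At $x=0$ it is Borchardt's identity \cite{Borchardt}. Similar determinants are common in the theory of integrable systems, and we give a proof for completeness.

The solutions of \eqref{ode} with fixed initial data form a basis of $\mathcal K$ that depends continuously on the $a_j$, in the $L^2$ norm with weight $1+t$. Both sides of \eqref{char} are therefore continuous, and we may assume that the $a_j$ are distinct. In the basis $e^{-a_jt}$ we then have
\begin{align}
\det(\hat T-x)=D:=\frac{\det(G_{jk}^2-xG_{jk})}{\det(G_{jk})}.
\end{align}
We regard $G_{jk}=1/(a_j+b_k)$ as a function of independent variables $a_j$ and $b_k$, and first show that $D$ equals
\begin{align}
D'=\sum_\mu(-x)^{N-|\mu|}\prod_{(j,k)\in\mu}G_{jk},
\label{rook}
\end{align}
where $\mu$ runs over the sets of matrix positions with no two in the same row or column.

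We use induction on $N$, the case $N=1$ being clear. Cauchy's formula reads
\begin{align}
\det(G_{jk})=\frac{\prod_{j<k}(a_j-a_k)(b_j-b_k)}{\prod_{j,k}(a_j+b_k)} .
\label{cauchy}
\end{align}
The numerator of $D$ is antisymmetric in the $a_j$ and in the $b_k$, so $D$ is a polynomial divided by $\prod_{j,k}(a_j+b_k)$. For generic values of the other variables, $D$ and $D'$ are therefore rational functions of $a_1$ with at most simple poles at $a_1=-b_k$. Both are bounded as $a_1\to\infty$.

Expansion along the first row shows that the residue of $D$ at $a_1=-b_k$ is the same expression with row 1 and column $k$ deleted. The same is true of $D'$. By the induction hypothesis, $D-D'$ has no poles and is independent of $a_1$. By symmetry it is independent of all $a_j$ and $b_k$. If all these variables are scaled to infinity, both $D$ and $D'$ tend to $(-x)^N$, and hence $D=D'$.

Now draw an arrow $j\to k$ for each $(j,k)\in\mu$. The arrows form disjoint cycles and $N-|\mu|$ paths, where an isolated point counts as a path. Closing each path into a cycle shows that the sets $\mu$ correspond one-to-one to permutations $\sigma$ with at most one arrow removed from each cycle. Removing the arrow $j\to\sigma(j)$ multiplies the weight in \eqref{rook} by $-x(a_j+b_{\sigma(j)})$. For $b_k=a_k^*$, the sum of these factors over a cycle $c$ is $-x\Gamma_c$. This gives \eqref{char}.

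\section{Expansion in acyclic orientations}\label{app:graph}

Here we prove \eqref{graph}. Give a permutation $\sigma$ of a set $J$ of levels the weight $\prod_{j\in J}\Gamma_jG_{j\sigma(j)}$. Expanding the product over cycles in \eqref{char}, we find
\begin{align}
\Big(\prod_j\Gamma_j\Big)\det(\hat T-x)=\sum_Sc_S\prod_{j\in S}(-x\Gamma_j),
\end{align}
where $c_S$ is the total weight of the permutations of all $N$ levels that put the elements of $S$ in distinct cycles. We have to show that $c_S=\mathbb E\sum_Ov_O(S)$.

Let $\rho(J)$ be the total weight of all permutations of $J$, and let $d(J)$ be the same sum with signs, with $\rho(\emptyset)=d(\emptyset)=1$. Let $\gamma(J)$ be the total weight of the permutations consisting of a single cycle. By \eqref{cauchy} and \eqref{ujk},
\begin{align}
d(J)=\prod_{\substack{j,k\in J\\ j<k}}(1-u_{jk}),
\end{align}
which is the probability that the random graph has no edge inside $J$. For $J\ne\emptyset$ and $k\in J$ we have
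\begin{align}
0&=\sum_{A\subset J}(-1)^{|A|}d(A)\,\rho(J\setminus A),\label{p1}\\
\rho(J)&=\sum_{k\in C\subset J}\gamma(C)\,\rho(J\setminus C).\label{p2}
\end{align}
In \eqref{p1}, each cycle of a permutation of $J$ enters with the factor $-1$ if it lies in $A$ and $+1$ otherwise, so the total vanishes. In \eqref{p2}, $C$ is the cycle containing $k$.

Acyclic orientations obey parallel recursions \cite{CF,Stanley}. For a fixed graph, let $\alpha(J)$ be the number of acyclic orientations of the subgraph on $J$. Let $\alpha_k(J)$ count those in which every vertex can reach $k$, where $k$ is considered to reach itself. Then
\begin{align}
0&=\sum_{\substack{A\subset J\\ \text{no edge inside }A}}(-1)^{|A|}\alpha(J\setminus A),\label{g1}\\
\alpha(J)&=\sum_{k\in C\subset J}\alpha_k(C)\,\alpha(J\setminus C).\label{g2}
\end{align}
In \eqref{g1}, $\alpha(J\setminus A)$ counts the acyclic orientations of $J$ in which all vertices of $A$ are sinks, and the sum vanishes because every such orientation has at least one sink. In \eqref{g2}, $C$ is the set of vertices that can reach $k$, and all edges between $C$ and $J\setminus C$ must point out of $C$.

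The subgraphs on disjoint sets of levels are independent. Averaging \eqref{g1} and comparing with \eqref{p1} therefore gives the first of the relations
\begin{align}
\rho(J)=\mathbb E\,\alpha(J),\qquad\gamma(J)=\mathbb E\,\alpha_k(J)\quad(k\in J)
\end{align}
by induction on $|J|$. The second follows in the same way from \eqref{g2} and \eqref{p2}.

Finally, list the elements of $S$ in any order $k_1,\dots,k_m$. Sorting permutations by the cycles through these elements, we obtain
\begin{align}
c_S&=\sum\gamma(C_1)\cdots\gamma(C_m)\,\rho(C_{m+1})\nonumber\\
&=\mathbb E\sum\alpha_{k_1}(C_1)\cdots\alpha_{k_m}(C_m)\,\alpha(C_{m+1}).
\label{cS}
\end{align}
The sums run over the partitions of the levels into blocks $C_1,\dots,C_{m+1}$ with $k_i\in C_i$, where the last block may be empty.

The last sum counts the acyclic orientations of the whole graph in which no $k_i$ can reach $k_l$ with $l<i$. Indeed, given such an orientation, let $C_i$ consist of the vertices that can reach $k_i$ but none of $k_1,\dots,k_{i-1}$, and let $C_{m+1}$ be the rest. Then $k_i\in C_i$, every vertex of $C_i$ reaches $k_i$ within $C_i$, and every edge between blocks points to the later block. Conversely, orientations of the blocks as counted in \eqref{cS}, completed by this rule, give each such orientation exactly once.

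Thus $c_S$ is the expected number of acyclic orientations that are respected by the chosen ordering of $S$. Since $c_S$ does not depend on that ordering, we may average over all $m!$ orderings. This gives $c_S=\mathbb E\sum_Ov_O(S)$ and proves \eqref{graph}.

\end{document}
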